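# Short proofs for permutation equivariant modular functors and fusion categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barmeier and Schweigert attach a $G$-equivariant modular functor, and hence a weak $G$-equivariant fusion category, to a modular category and a finite $G$-set. We derive their theorem from one lemma that does not involve $G$: a modular functor extends to surfaces with several marked points on each boundary circle. The equivariant axioms then hold without computation. A short argument gives rigidity for every $G$. We also prove the existence of permutation extensions without topology, using only the Sylow subgroups of $S_n$ in place of its cohomology.

## 1. Known results and what is new

Throughout, $k$ is algebraically closed of characteristic zero, $G$ is a finite group and $X$ is a finite $G$-set. We write $X/g$ for the set of $\langle g\rangle$-orbits.

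Let $\mathcal C$ be a modular category with equal Gauss sums $p^+=p^-$, and let $\tau$ be its modular functor. This is the standing hypothesis of Barmeier and Schweigert [BS, §3.2].

- The main theorem of [BS] says that $P\mapsto\tau(X\times_GP)$ is a $G$-equivariant modular functor in all genera. By Kirillov–Prince [KP], it makes $\bigoplus_g\mathcal C^{\boxtimes X/g}$ a weak $G$-equivariant fusion category. I know of no other proof.
- Rigidity is proved in [BS] for $G=\mathbb Z/2$, by computing an associator on a genus-one surface. Deshpande and Mukhopadhyay [DM] later showed that a graded weakly fusion category is rigid if its neutral component is.
- Gannon and Jones [GJ] proved that $\mathcal C^{\boxtimes X}$ has a braided $G$-crossed fusion extension for every non-degenerate $\mathcal C$. They combine the obstruction theory of [ENO] with Nakaoka stability and calculations in $H^4(S_n,k^\times)$, done by computer or with Steenrod squares.

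This paper gives three proofs.

1. **Theorem 1** is the theorem of [BS] at full strength. The construction is theirs, and the new step is to keep *all* lifts of each marked point. The argument then needs no cobordism categories or model covers, and it uses no ordering of $X$ until the final comparison with their formula. It also supplies a step that their proof passes over (see the remark in §3).
2. **Corollary 2** gives the tensor category and its rigidity for every $G$. Rigidity also follows from [DM]. Our proof takes one paragraph and computes no associator.
3. **Theorem 3** is the theorem of [GJ]. The only cohomology group our proof computes is $H^4(\mathbb Z/p,k^\times)=0$.

We do not rederive the explicit $\mathbb Z/2$ formulas that form the application in [BS, §4].

## 2. Definitions and statements

### Modular functors

An *extended surface* is a compact oriented surface with one marked point on each boundary circle. Let $R=\bigoplus_U U\boxtimes U^*$, summed over the simple objects of $\mathcal C$ up to isomorphism. The modular functor $\tau$ of $\mathcal C$ [BK, Ch. 5] consists of the following data.

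1. Linear functors $\tau(\Sigma):\mathcal C^{\boxtimes\pi_0\partial\Sigma}\to\mathrm{Vect}$. We call the arguments *labels*.
2. Natural isomorphisms $f_*$ for diffeomorphisms $f$ preserving orientation and marked points, depending only on the isotopy class of $f$.
3. Isomorphisms $\tau(\emptyset)\cong k$ and $\tau(\Sigma\sqcup\Sigma')\cong\tau(\Sigma)\otimes\tau(\Sigma')$.
4. Gluing isomorphisms $\gamma_\phi:\tau(\Sigma;R)\to\tau(\Sigma/\phi)$. Here $\phi:b\to b'$ is an orientation-reversing identification of two distinct boundary circles that matches their marked points, and $R$ labels $b,b'$.

The axioms are these.

- **(a)** $(ff')_*=f_*f'_*$ and $\mathrm{id}_*=\mathrm{id}$.
- **(b)** The isomorphisms (3) are natural, associative, unital and symmetric.
- **(c)** If $f$ intertwines $\phi$ and $\phi'$ and induces $\bar f$ on the glued surfaces, then $\gamma_{\phi'}f_*=\bar f_*\gamma_\phi$.
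- **(d)** Gluings commute with each other and with (3). They are symmetric in $b,b'$ under the symmetry $R\cong R^{\mathrm{op}}$.
- **(e)** $\tau(S^2)\cong k$.

The Dehn twist along a boundary circle with simple label $U$ acts by a scalar $t_U$, which is the twist of $U$ or its inverse according to convention. In particular, $t_{U^*}=t_U$. The proof of Theorem 1 uses nothing else about $\tau$.

### Equivariant modular functors

As in [BS], put
$$\mathcal C^X=\bigoplus_{g\in G}\mathcal C^X_g,\qquad \mathcal C^X_g=\mathcal C^{\boxtimes X/g},\qquad \mathcal R=\bigoplus_{g\in G}R^{\boxtimes X/g}.$$
The $g$-th summand of $\mathcal R$ lies in $\mathcal C^X_g\boxtimes\mathcal C^X_{g^{-1}}$.

An element $h\in G$ acts by the functor $\mathcal C^X_g\to\mathcal C^X_{hgh^{-1}}$, $V\mapsto{}^hV$, that renames the factor $o$ as $ho$. This action is strict. The object $\mathcal R$ is symmetric factor by factor and $G$-invariant by renaming, and these two structures commute.

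A *$G$-cover* of an extended surface $M$ is a principal left $G$-bundle $P\to M$ together with a lift $p_a$ of the marked point of each boundary circle $a$. The *monodromy* $m_a$ is defined by requiring that the lift of $a$ starting at $p_a$ ends at $m_ap_a$. If $m_am_{a'}=1$, the cover can be glued along $a,a'$ by an equivariant map sending $p_a$ to $p_{a'}$.

A *$\mathcal C^X$-extended $G$-equivariant modular functor* $\tau^X$ [KP, BS] consists of data (1)–(4) satisfying (a)–(e), with $G$-covers in place of surfaces. The circle $a$ takes labels in $\mathcal C^X_{m_a^{-1}}$, and $\mathcal R$ replaces $R$. There is one more datum and one more axiom.

5. For each tuple $h=(h_a)$ of elements of $G$, a natural isomorphism
$$T_h:\tau^X(P,(p_a);(V_a))\to\tau^X(P,(h_ap_a);({}^{h_a}V_a)).$$

- **(f)** $T_1=\mathrm{id}$ and $T_hT_{h'}=T_{hh'}$. Each $T_h$ commutes with (2) and (3). If $h_a=h_{a'}$, it commutes with gluing $a$ to $a'$, via the invariance of $\mathcal R$.

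Finally, let $\Sigma_P=X\times_GP$ be the associated covering surface of $M$. Its points $[x,p]$ satisfy
$$[x,p]=[hx,hp]\qquad(h\in G).\tag{$*$}$$
In [BS] one orders $X$, and on each boundary circle of $\Sigma_P$ one marks the point $[x,p_a]$ with $x$ least. Call this marking $s_P$.

**Theorem 1.** *Let $\mathcal C$ be modular with $p^+=p^-$. Then $\tau^X(P)=\tau(\Sigma_P,s_P)$ is a $\mathcal C^X$-extended $G$-equivariant modular functor, defined in all genera.*

**Corollary 2.** *The functor $\tau^X$ makes $\mathcal C^X$ a $G$-equivariant fusion category; in particular $\mathcal C^X$ is rigid. Its neutral component is $\mathcal C^{\boxtimes X}$ with the permutation action.*

**Theorem 3.** *Let $\mathcal C$ be any non-degenerate braided fusion category. Then $\mathcal C^{\boxtimes X}$, with the permutation action, is the neutral component of a faithfully graded braided $G$-crossed fusion category.*

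## 3. Proof of Theorem 1

A *multi-marked surface* has a non-empty finite set of marked points on each boundary circle. Diffeomorphisms, isotopies and gluing maps must carry marked sets onto marked sets.

A *selection* $s$ picks one marked point $s_b$ on each circle $b$, and so gives an extended surface $(\Sigma,s)$. It is *matched* for a gluing map $\phi:b\to b'$ if $\phi(s_b)=s_{b'}$.

**Lemma 4.** *There is a theory $\hat\tau$ on multi-marked surfaces with data (1)–(4) satisfying (a)–(e). For every selection $s$ there is an isomorphism $\tau(\Sigma,s)\cong\hat\tau(\Sigma)$. These isomorphisms respect diffeomorphisms, unions and, for matched selections, gluings.*

*Proof.* By semisimplicity it suffices to treat simple labels. Fix an $\ell$-th root $t^{1/\ell}$ of every $t\in k^\times$, for every $\ell\geq1$.

*Definition of $\hat\tau$.* Suppose the circle $b$ has label $U$ and $\ell=\ell_b$ marked points. Choose a collar $\mathbb R/\mathbb Z\times[0,1]$ in which $b$ is $\mathbb R/\mathbb Z\times 0$, with its boundary orientation, and the marked points are the multiples of $1/\ell$. Choose a smooth function $\beta$ equal to $1$ near $0$ and to $0$ near $1$. Turn $b$ forward by one step:
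$$\rho_b(z,u)=(z+\beta(u)/\ell,\;u).$$
The map $\rho_b:(\Sigma,s)\to(\Sigma,\rho_bs)$ results from dragging $s_b$ along the boundary to the next marked point. By isotopy extension, its class does not depend on the collar or on $\beta$. Put
$$r_b=(t_U^{1/\ell})^{-1}(\rho_b)_*\qquad\text{acting on}\quad\bigoplus_s\tau(\Sigma,s).$$

The $r_b$ commute because the collars can be taken disjoint. Also $r_b^{\ell}=1$, because $\rho_b^\ell$ is the Dehn twist. So $\prod_b\mathbb Z/\ell_b$ acts on this direct sum and permutes the summands simply transitively. Define $\hat\tau(\Sigma)$ to be the space of coinvariants. Each summand maps isomorphically onto it.

*Diffeomorphisms and unions.* A diffeomorphism $f$ conjugates $\rho_b$ to $\rho_{f(b)}$, so $f_*r_b=r_{f(b)}f_*$. By (b), the union isomorphisms also commute with the $r_b$. Thus (2) and (3) descend to $\hat\tau$.

*Gluing.* Given $\phi:b\to b'$, use $\gamma_\phi$ for any matched selection. We check that the choice does not matter. Since $\phi$ reverses orientation, any two matched selections are related by a product of the operators $r_c$ with $c\neq b,b'$ and $r_br_{b'}^{-1}$. The $r_c$ commute with $\gamma_\phi$ by (c).

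The circles $b,b'$ have the same $\ell$ and dual labels. Since $t_U=t_{U^*}$, the two roots cancel:
$$r_br_{b'}^{-1}=(\rho_b\rho_{b'}^{-1})_*.$$
Choose the two collars to match under $\phi$. On the glued surface, $\rho_b\rho_{b'}^{-1}$ becomes
$$(z,u)\mapsto(z+\beta(|u|)/\ell,\;u),\qquad -1\le u\le1 .$$
This map is isotopic to the identity, by scaling $\beta$ to $0$. Hence $\gamma_\phi r_br_{b'}^{-1}=\gamma_\phi$ by (c), and (4) descends to $\hat\tau$.

*Axioms.* In any instance of (a)–(e), choose a selection on the initial surface that is matched for all the gluings involved. This is possible because distinct gluings use disjoint pairs of circles. Carry the selection along the maps. The required identity becomes the same axiom for $\tau$. ∎

*Proof of Theorem 1.* Mark on $\Sigma_P$ **all** points lying over the marked points of $M$. This multi-marked surface does not depend on the lifts $p_a$.

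The lifts serve only to name its boundary circles. The fibre over the marked point of $a$ consists of the distinct points $[x,p_a]$, $x\in X$. Going once around $a$ takes $[x,p_a]$ to $[x,m_ap_a]=[m_a^{-1}x,p_a]$. So the circles over $a$ are named by the orbits $o\in X/m_a$, and an object of $\mathcal C^X_{m_a^{-1}}$ is exactly a labelling of these circles. Set
$$\tau^X(P)=\hat\tau(\Sigma_P).$$

*Data (2)–(4).* The assignment $P\mapsto\Sigma_P$ preserves diffeomorphisms, isotopies and disjoint unions, and these respect the names of circles. Gluing $a$ to $a'$ identifies $[x,p_a]$ with $[x,p_{a'}]$. For each $o$, it therefore glues the circle $o$ over $a$ to the circle $o$ over $a'$. The object $\mathcal R$ labels each such pair by $R$. Take the composite of the corresponding gluing isomorphisms of $\hat\tau$; by (d), their order is irrelevant.

Axioms (a)–(d) for $\tau^X$ are now instances, or iterates, of (a)–(d) for $\hat\tau$. Axiom (e) holds because $\tau(X\times S^2)\cong k^{\otimes X}=k$.

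*Datum (5).* Replacing $p_a$ by $h_ap_a$ leaves $\Sigma_P$ unchanged. By $(*)$, it renames the circle $o$ as $h_ao$. Replacing $V_a$ by ${}^{h_a}V_a$ renames the factors in the same way. So the source and target of $T_h$ are both $\hat\tau$ of the same labelled multi-marked surface. Put $T_h=\mathrm{id}$.

In each part of (f), the two sides are then the same map of $\hat\tau$. For the gluing condition, note that an equivariant map sending $p_a$ to $p_{a'}$ also sends $h_ap_a$ to $h_ap_{a'}$. So both sides glue the same circles by the same maps, and the invariance isomorphism of $\mathcal R$ only renames the copies of $R$.

*The formula of [BS].* The marking $s_P$ is a selection. Transport the whole structure along $\tau(\Sigma_P,s_P)\cong\hat\tau(\Sigma_P)$. Maps of covers, unions and gluings all respect $s_P$, so data (1)–(4) become exactly those of [BS]. ∎

**Remark.** In [BS, §3.2], $T_h$ is declared to be the identity of $\tau(\Sigma_P,s_P)$. But $s_P$ depends on the $p_a$. For $G=X=\mathbb Z/2$ and non-trivial monodromy, changing $p_a$ moves the selected point halfway around its circle, so the two extended surfaces differ. A half-turn relating them appears in [BS, §4.5], for $\mathbb Z/2$ only. The operators $r_b$ generalize that half-turn and make the identifications coherent. Square roots of twists that agree on dual objects are also used in [LR].

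## 4. Proof of Corollary 2

Like [BS], we use the general dictionary of [KP, Main Theorem]:

> Let $\mathcal E$ be a semisimple $G$-equivariant category with finitely many simple objects. Suppose it has a genus-zero $G$-equivariant modular functor that is non-degenerate, meaning that every non-zero object occurs as a label of a non-zero space. Then $\mathcal E$ is a $G$-equivariant *weakly* fusion category: it has a graded tensor product with simple unit, an action by tensor functors, a crossed braiding, a twist and weak duals. The space $\operatorname{Hom}(\mathbf 1,V_1\otimes\cdots\otimes V_n)$ is the value on the standard cover of the $n$-holed sphere. This construction is inverse to the passage from categories to genus-zero modular functors.

Rigidity comes from the following lemma. We omit tensor signs between objects, and we suppress associators.

**Lemma 5.** *Let $V,W$ be simple objects of a semisimple $k$-linear monoidal category with simple unit and finite-dimensional Hom spaces. Let $e:VW\to\mathbf 1$ be non-zero. If $A=WV$ has a dual, with coevaluation $\eta:\mathbf 1\to AA^*$, then $e$ is the evaluation of a duality between $V$ and $W$.*

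*Proof.* The map $e$ is a split epimorphism, so $e\otimes1_V:VA\to V$ is non-zero. Hence so is its adjoint
$$j=(e\otimes1_{VA^*})(1_V\otimes\eta):V\to VA^*.$$
Since $V$ is simple, there is $q:VA^*\to V$ with $qj=1_V$. Put $c=(1_W\otimes q)\eta:\mathbf 1\to WV$. The interchange law gives
$$(e\otimes1_V)(1_V\otimes c)=qj=1_V.$$
The other zigzag, $z=(1_W\otimes e)(c\otimes1_W)$, is a scalar because $W$ is simple. The identity just proved gives $e(1_V\otimes z)=e$, so $z=1_W$. ∎

*Proof of Corollary 2.* Let $V=\boxtimes_oU_o\in\mathcal C^X_g$ be simple, and put $W=\boxtimes_oU_o^*\in\mathcal C^X_{g^{-1}}$. Over an annulus, $\Sigma_P$ is a union of annuli, one for each orbit $o$. With labels $V,W$, its space is $\bigotimes_o\operatorname{Hom}(\mathbf 1,U_o\otimes U_o^*)\ne0$. So $\tau^X$ is non-degenerate, the dictionary applies, and $\operatorname{Hom}(\mathbf 1,VW)\neq0$.

On trivial covers, $\Sigma_P=X\times M$ and $\tau^X=\tau^{\otimes X}$, with deck transformations permuting the factors. So the neutral component is $\mathcal C^{\boxtimes X}$ with the permutation action. In particular, it is rigid.

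By semisimplicity there is a non-zero map $VW\to\mathbf 1$. The object $WV$ is neutral and so has a dual. Lemma 5 gives $V$ a dual on one side, and exchanging $V$ and $W$ gives a dual on the other. Every object is a direct sum of simple objects, so $\mathcal C^X$ is rigid. ∎

For $p^+=p^-$, this confirms the guess in [GJ, §1] that the category of [BS] is one of the extensions found there.

## 5. Proof of Theorem 3

This section is independent of §§3–4. Write $\dim$ for Frobenius–Perron dimension.

Let a finite group $H$ act by braided autoequivalences on a non-degenerate braided fusion category $\mathcal B$. The equivariantization $\mathcal B^H$ has dimension $|H|\dim\mathcal B$. Call the action *gaugeable* if it is the action on the neutral component of a faithfully graded braided $H$-crossed fusion category.

We use two standard facts, valid for arbitrary actions.

- **(O)** There is a class $o_4\in H^4(H,k^\times)$, compatible with pull-back along group homomorphisms, that vanishes if and only if the action is gaugeable. See [ENO, §5.4, Theorem 7.12 and §8.6], recalled in [GJ, §2].
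- **(M)** The action is gaugeable if and only if $\mathcal B^H$ embeds as a braided fusion subcategory of a non-degenerate $\mathcal D$ with $\dim\mathcal D=|H|^2\dim\mathcal B$. See [DGNO, Theorem 4.44 and Proposition 4.56] and [Mü].

In (M), $\mathcal D$ is the equivariantization of the crossed category. Conversely, the de-equivariantization of $\mathcal D$ by $\operatorname{Rep}H\subset\mathcal B^H$ is faithfully graded. Its neutral component contains $\mathcal B$, and equals it by dimension.

The next step is a form of gauging in stages, an idea developed in [CGPW].

**Lemma 6.** *Let $Z=\mathbb Z/p$. If the action of $H$ on $\mathcal B$ is gaugeable, then so is the action of $H\wr Z=H^p\rtimes Z$ on $\mathcal B^{\boxtimes p}$.*

*Proof.* Take $\mathcal B^H\subset\mathcal D$ as in (M). Since $H^4(Z,k^\times)=k^\times/(k^\times)^p=0$, the cyclic action of $Z$ on $\mathcal D^{\boxtimes p}$ is gaugeable by (O). By (M), $(\mathcal D^{\boxtimes p})^Z$ embeds in a non-degenerate $\mathcal D'$ with
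$$\dim\mathcal D'=p^2(\dim\mathcal D)^p=|H\wr Z|^2\dim\mathcal B^{\boxtimes p}.$$

The evident braided functor $(\mathcal B^H)^{\boxtimes p}\to(\mathcal B^{\boxtimes p})^{H^p}$ is $Z$-equivariant and fully faithful. Both sides have the same dimension, so it is an equivalence.

An $H\wr Z$-equivariant structure is an $H^p$-equivariant structure together with a $Z$-equivariant structure whose maps are $H^p$-equivariant. Hence
$$(\mathcal B^{\boxtimes p})^{H\wr Z}\simeq\big((\mathcal B^H)^{\boxtimes p}\big)^Z\subset(\mathcal D^{\boxtimes p})^Z\subset\mathcal D'.$$
Now apply (M). ∎

*Proof of Theorem 3.* By (O) and pull-back, we may take $G=\operatorname{Sym}(X)$. Fix a prime $p$. Put $W_0=1$ and $W_{j+1}=W_j\wr\mathbb Z/p$, so that $W_j$ permutes $p^j$ points. By Lemma 6 and induction, its action on $\mathcal C^{\boxtimes p^j}$ is gaugeable.

Write $|X|=\sum_jn_jp^j$ in base $p$. The product $S=\prod_jW_j^{n_j}$, acting on disjoint blocks of $X$, is a Sylow $p$-subgroup of $G$ [Hu, III.15]. Its action on $\mathcal C^{\boxtimes X}$ is gaugeable: take the Deligne product of the crossed categories for the blocks.

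So $o_4$ restricts to zero on $S$, and by transfer $[G:S]\,o_4=0$. As $p$ varies, these indices have greatest common divisor $1$. Hence $o_4=0$. ∎

Theorem 3 needs no condition on Gauss sums, but it does not supply a twist or the formula for the modular functor. Those come from Theorem 1.
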